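\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
\newcommand{\mC}{\mathcal C}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On generalized robustness and Graver bases of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Marco and Tatakis determined the graphs whose toric ideals are generalized robust and generated by quadrics. We classify all homogeneous generalized robust toric ideals generated in degree at most three, whether or not they come from graphs. For these ideals, and for generalized robust toric ideals of height two, the universal Markov basis is the Graver basis. Both bounds are optimal: we give a robust toric ideal of height three, generated by cubics and quartics, which is not strongly robust. This answers in the negative a question of Boocher et al.\ and a question of Tatakis. The Graver basis of a robust ideal can even be exponentially larger than its universal Gr\"obner basis, both in size and in degree. We also prove that generalized robustness is preserved under elimination of variables, answering a question of Garc\'ia-Marco and Tatakis.
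\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\K$ and a set $A=\{\mathbf a_1,\dots,\mathbf a_m\}\subseteq\N^n$ of distinct nonzero vectors, and put $L_A=\{u\in\Z^m \mid \sum u_i\mathbf a_i=0\}$. The \emph{toric ideal} $I_A\subseteq\K[x_1,\dots,x_m]$ is generated by the binomials $\x^{u^+}-\x^{u^-}$ with $u\in L_A$, and its height is the rank of $L_A$. We identify $u$ with its binomial, and we count binomials up to sign. We write $\|u\|=\sum|u_i|$, and $v\sqsubseteq u$ if $v^+\le u^+$ and $v^-\le u^-$.

Four finite subsets of $L_A$ will concern us. The \emph{Graver basis} $Gr_A$ consists of the $\sqsubseteq$-minimal nonzero elements. The set $\mC_A$ of \emph{circuits} consists of the nonzero elements with minimal support and coprime entries. The \emph{universal Gr\"obner basis} $\mU_A$ is the union of the reduced Gr\"obner bases. The \emph{universal Markov basis} $\mM_A$ is the union of the minimal binomial generating sets, and its elements are called \emph{minimal}.

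The ideal $I_A$ is \emph{robust} if $\mU_A$ generates it minimally \cite{BR}, \emph{strongly robust} if $Gr_A$ does so \cite{Su}, and \emph{generalized robust} if $\mU_A=\mM_A$ \cite{Ta}. Strongly robust ideals are robust, and robust ideals are generalized robust \cite[Section 5]{Ta}.

Boocher and Robeva \cite{BR} classified the robust toric ideals generated by quadrics. For generalized robust ideals, Garc\'ia-Marco and Tatakis \cite[Theorem 1.1]{GT} solved the corresponding problem for toric ideals of graphs, and an example of Tatakis \cite[Section 5]{Ta} shows that graphs do not account for all cases. In arbitrary degree, three questions have been raised.
\begin{enumerate}
\item Is every robust toric ideal strongly robust \cite{B+}?
\item Does $\mM_A=Gr_A$ hold whenever $I_A$ is generalized robust (\cite{Ta}, see \cite[Section 5]{GT})?
\item Is generalized robustness preserved under elimination of variables \cite[Question 5.1]{GT}?
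\end{enumerate}
All three have positive answers for graphs \cite{B+,Ta,GT} and for numerical semigroups \cite{GT}. Kosta, Thoma and Vladoiu \cite[Theorem 4.5]{KTV}, building on Sullivant \cite{Su}, answered (1) positively in height two. In this paper we extend the classification to all homogeneous toric ideals generated in degree at most three, and we settle the three questions.

To state the classification, let $\Gamma$ be a directed multigraph whose edges $e$ are labelled by nonzero vectors $\pi_e\in\Z^m$ with pairwise disjoint supports. We call $\|\pi_e\|$ the \emph{length} of $e$, and we set
\[
L(\Gamma,\pi)=\Big\{\sum_e t_e\pi_e \ \Big|\ t \text{ is an integer circulation on }\Gamma\Big\}.
\]
A \emph{bundle} is a nonempty set of parallel edges of length $2$. A \emph{strand} is either one edge of length $3$, or an edge of length $1$ followed by a bundle. The \emph{components} of $A$ are the connected components of its vector matroid that have at least two elements. The lattice $L_A$ is the direct sum of their lattices.

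\begin{thm}\label{main}
A homogeneous toric ideal $I_A$ is generalized robust and generated in degree at most three if and only if the lattice of each component of $A$ is of one of the following types:
\begin{itemize}
\item[(Q)] $L(\Gamma,\pi)$, where $\Gamma$ is a bundle with at least two edges;
\item[(H)] $L(\Gamma,\pi)$, where $\Gamma$ is a triangle whose three sides are bundles;
\item[(T)] $L(\Gamma,\pi)$, where $\Gamma$ consists of at least two internally disjoint strands with the same two ends;
\item[($\Lambda$)] the lattice of the Lawrence lifting of a matrix $(1\ \cdots\ 1\ \ 2\ \cdots\ 2)$ with at least two entries $1$ and at least one entry $2$.
\end{itemize}
In this case $\mM_A=\mU_A=Gr_A$. The ideal is generated by quadrics if and only if only type {\rm(Q)} occurs.
\end{thm}

The quadratic case is written out in Corollary \ref{quadrics}. We also prove that $\mM_A=Gr_A$ for every generalized robust toric ideal of height two (Proposition \ref{heighttwo}). Our second main result shows that questions (1) and (2) have negative answers as soon as the degree is four and the height is three.

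\begin{thm}\label{counter}
Consider ten variables $y_i$ and $z_{ij}=z_{ji}$, indexed by the vertices $0,1,2,3$ and the edges of $K_4$. The three cubics and six quartics
\[
z_{ij}y_ky_l-z_{kl}y_iy_j,\qquad z_{ik}z_{il}y_j^2-z_{jk}z_{jl}y_i^2,\qquad \{i,j,k,l\}=\{0,1,2,3\},
\]
minimally generate a toric ideal of height three and form its universal Gr\"obner basis. Its Graver basis contains, in addition, the four sextics
\[
z_{ij}z_{ik}z_{il}\,y_jy_ky_l-z_{jk}z_{jl}z_{kl}\,y_i^3 .
\]
Hence this ideal is robust and generalized robust, it is not strongly robust, and $\mM_A\ne Gr_A$.
\end{thm}

Section 2 recalls how the toric bases are read from fibers and answers question (3) positively (Theorem \ref{elim}). Section 3 contains the proof of Theorem \ref{main}. In Section 4 we attach a robust ideal to every tree of maximum degree three. The smallest such tree gives Theorem \ref{counter}, and larger ones give an exponential gap between $\mU_A$ and $Gr_A$. Section 5 lists some questions that remain.

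\section{Toric bases, fibers and elimination}

The \emph{fiber} of $b\in\N A$ is the finite set $\{c\in\N^m\mid \sum c_i\mathbf a_i=b\}$. We make it a graph by joining two points when their supports meet. For $u\in L_A$, let $F(u)$ be the fiber containing $u^+$ and $u^-$. We often use its translate $P(u)=F(u)-u^-$, which contains $0$ and $u$. Thus
\begin{equation}\label{P}
\begin{aligned}
P(u)&=\{s\in L_A\mid s_i\ge\min(0,u_i)\text{ for all } i\}\\
&=\{s\in L_A\mid \text{no $i$ satisfies } s_i<0<u_i-s_i\}.
\end{aligned}
\end{equation}
The monomial corresponding to $s\in P(u)$ is divisible by $x_i$ exactly when $s_i>\min(0,u_i)$.

We use the following known facts, for $0\neq u\in L_A$.
\begin{itemize}
\item[(B1)] We have $\mC_A\subseteq\mU_A\subseteq Gr_A$ and $\mM_A\subseteq Gr_A$. For $A'\subseteq A$, the sets $\mC_{A'}$, $\mU_{A'}$ and $Gr_{A'}$ are the intersections of $\mC_A$, $\mU_A$ and $Gr_A$ with $L_{A'}$, and $\mM_{A'}\supseteq\mM_A\cap L_{A'}$. See \cite[Propositions 4.11 and 4.13]{St} and \cite[Section 2]{GT}.
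\item[(B2)] The element $u$ is minimal if and only if $u^+$ and $u^-$ lie in different connected components of $F(u)$. If $F(u)=\{u^+,u^-\}$, then $u$ is \emph{indispensable}, that is, it lies in every binomial generating set. See \cite{CKT}.
\item[(B3)] We have $u\in\mU_A$ if and only if $u$ has coprime entries and $[u^+,u^-]$ is an edge of $\conv F(u)$. See \cite[Theorem 7.8]{St}.
\end{itemize}

\begin{lem}\label{vertices}
Let $F$ be a disconnected fiber.
\begin{itemize}
\item[(a)] Each connected component of $F$ contains a vertex of $\conv F$.
\item[(b)] If $c,d$ are vertices of $\conv F$ in different components, then $c-d\in\mU_A$.
\item[(c)] If $I_A$ is generalized robust, every point of $F$ is a vertex of $\conv F$.
\end{itemize}
\end{lem}

\begin{proof}
Different components involve disjoint sets of coordinates. So the convex hull of each component is a face of $\conv F$, which gives (a).

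For (b), note that a positive grading takes a constant nonzero value on $F$. Hence there is a linear form, in the coordinates of the component of $c$, that vanishes at $c$ and is positive on the rest of this component. Add to it the analogous form for $d$ and the sum of all the remaining coordinates. The result is nonnegative on $F$ and vanishes only at $c$ and $d$. So $[c,d]$ is an edge with no other lattice points, and (B3) applies.

For (c), given $c\in F$, take $d$ in another component. Then $c-d\in\mM_A=\mU_A$, so $c$ is a vertex by (B3).
\end{proof}

\begin{thm}\label{elim}
If $\mU_A\subseteq\mM_A$, then $\mM_{A'}=\mM_A\cap L_{A'}$ for all $A'\subseteq A$. In particular, if $I_A$ is generalized robust, then so is $I_{A'}$.
\end{thm}

\begin{proof}
Let $u\in\mM_{A'}$, and let $F'\subseteq F$ be its fibers with respect to $A'$ and $A$. Choose vertices $c,d$ of $\conv F'$ in the components of $F'$ that contain $u^+$ and $u^-$, respectively. By Lemma \ref{vertices}, $c-d\in\mU_{A'}\subseteq\mU_A\subseteq\mM_A$. Since $c$ and $d$ have disjoint supports, they lie in different components of $F$. These components contain $u^+$ and $u^-$, so $u\in\mM_A$. The reverse inclusion and the last assertion follow from (B1).
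\end{proof}

\section{Generalized robust toric ideals of low height or degree}

\subsection{Height two}

Suppose that $L_A$ has rank two. We call an ordered basis $(v,w)$ of $L_A$ \emph{one-sided} if $v_i>0>w_i$ for some $i$, but $v_j<0<w_j$ for no $j$. Part (a) below is the situation studied in \cite{Su,KTV}.

\begin{prop}\label{heighttwo}
Let $I_A$ be generalized robust of height two.
\begin{itemize}
\item[(a)] If $L_A$ has no one-sided basis, all elements of $Gr_A$ are indispensable.
\item[(b)] If $L_A$ has a one-sided basis, any two non-proportional circuits form a basis of $L_A$, and $Gr_A=\mC_A$.
\end{itemize}
In both cases $\mM_A=Gr_A$.
\end{prop}

\begin{proof}
(a) Suppose that $g\in Gr_A$ and that $P(g)$ has a third point. This point is off the line $\R g$, because $g$ has coprime entries of both signs. Triangulating the triangle it spans with $0$ and $g$, we find $v\in P(g)$ such that $(v,g)$ is a basis. Put $w=g-v$. By \eqref{P}, no $j$ has $v_j<0<w_j$. Since $v\not\sqsubseteq g$, some $i$ has $v_iw_i<0$. So $(v,w)$ is one-sided, a contradiction.

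(b) We first establish two properties of any one-sided basis $(v,w)$.

\emph{Claim 1: if $v_i>0>w_i$, then $w_i=-v_i$.}
Take coprime $p,q\ge1$ such that $z=pv+qw$ has $z_i=0$. Then $z$ is a circuit, hence minimal. By \eqref{P}, the set $P(z)$ contains $kv$ for $0\le k\le p$ and $pv+kw$ for $0\le k\le q$. All these points are vertices by Lemma \ref{vertices}(c), so $p=q=1$.

In particular, $v+w$ is minimal and $v\in P(v+w)$.

\emph{Claim 2: there are no indices $i,j$ with $v_i\le0$, $w_i<0$ and $v_j>0$, $w_j\ge0$.}
Otherwise, in $P(v+w)$ the monomials of $0$ and $v$ share $x_i$, and those of $v$ and $v+w$ share $x_j$. This contradicts (B2).

The basis $(-w,-v)$ is also one-sided, and passing to it exchanges the two kinds of index in Claim 2. So we may assume that no $i$ has $v_i\le0$ and $w_i<0$.

Suppose that $v_k,w_k>0$ for some $k$. Then $(v,-w)$ is one-sided. It has an index of the second kind in Claim 2, namely any $j$ with $v_j>0>w_j$. So the two claims for $(v,-w)$ show that $w_i>0$ implies $v_i=w_i$. By \eqref{P} we get $v-w\in P(v+w)$. Then $v$ is the midpoint of two points of $P(v+w)$, contrary to Lemma \ref{vertices}(c).

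Therefore each pair $(v_i,w_i)$ is a multiple of $(1,-1)$, $(1,0)$ or $(0,1)$. So the circuits are among $\pm v,\pm w,\pm(v+w)$, and any two non-proportional ones form a basis. Every element of $L_A$ is then a nonnegative integer combination of two sign-compatible circuits, whence $Gr_A=\mC_A\subseteq\mU_A=\mM_A$.
\end{proof}

\begin{lem}\label{cubictwo}
Let $I_A$ be homogeneous and generalized robust of height two, with circuits of degree at most three. Then it has at most three circuits, and one of the following holds.
\begin{itemize}
\item[(i)] Each variable has the same exponent in all the circuits that involve it.
\item[(ii)] After renaming the variables, the circuits are
\[
x_1y_2-x_2y_1,\qquad x_1^2y_3-y_1^2x_3,\qquad x_2^2y_3-y_2^2x_3 .
\]
\end{itemize}
\end{lem}

\begin{proof}
We take determinants with respect to a basis of $L_A$. Each nonzero coordinate function on $L_A$ is an integer multiple of $\det(c,\cdot)$ for a unique circuit $\pm c$. Let $\omega(c)\ge1$ be the sum of the absolute values of the multipliers belonging to $c$. Then
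\[
\|u\|=\sum_{\pm c}\omega(c)\,|\det(c,u)|\qquad\text{for } u\in L_A .
\]
Choose circuits $c,c'$ with $D=\det(c,c')$ maximal. If $D=1$, there is at most one more circuit, and it is one of $c\pm c'$. Each variable is missing from some circuit, so (i) holds.

Let $D\ge2$. By Proposition \ref{heighttwo}(b) there is no one-sided basis. Write $c=v+w$ with $(v,w)$ a basis. Replacing $(v,w)$ by $(v+kc,w-kc)$, we may assume $0\le\det(v,c')<D$. Moreover $\det(v,c')\neq0$, since $v=\pm c'$ would give $D=1$. So $\det(v,c')$ and $\det(w,c')$ are positive with sum $D$. By the maximality of $D$, the only circuit in the open cone spanned by $v$ and $w$ is $c$.

It follows that the coordinates with $v_iw_i<0$ are exactly the nonzero multiples of $\det(c,\cdot)$. Neither $(v,w)$ nor $(w,v)$ is one-sided, so multipliers of both signs occur and $\omega(c)\ge2$. The same holds for $c'$.

As $L_A$ is saturated in $\Z^m$, the coordinate functions generate its dual lattice, while $\det(c,\cdot)$ and $\det(c',\cdot)$ generate a subgroup of index $D$. So there is a third circuit, and $6\ge\|c'\|\ge D\,\omega(c)+1$. This and the symmetric inequality give $D=2$ and $\omega(c)=\omega(c')=2$.

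By the maximality of $D$, the other circuits are among $(c\pm c')/2$. Since $\|c'\|\le6$, their values of $\omega$ add up to at most $2$. The coordinate functions add up to zero by homogeneity, and those belonging to $c$ and $c'$ cancel in pairs. So the remaining nonzero ones are $\det(c'',\cdot)$ and its negative, for one circuit $c''=(c\pm c')/2$. This is case (ii).
\end{proof}

\subsection{Thetas in regular matroids}

We refer to \cite{Ox} for matroids, and we use the following classical results from \cite[Chapter 6]{Ox}. A matroid is binary if and only if it has no $U_{2,4}$-minor. A binary matroid that is representable over $\R$ is regular, and each of its real representations is obtained from any given totally unimodular one by row operations and column scalings. Neither a regular matroid nor its dual has a Fano minor.

The \emph{cycles} of a binary matroid are the disjoint unions of circuits. They form an $\mathbb F_2$-space under symmetric difference, which we denote by $+$, and its dimension is the \emph{nullity}. In a connected matroid, two elements are in the same \emph{series class} if they lie in the same circuits.

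A \emph{theta} is a set of elements divided into three nonempty \emph{branches}, such that the circuits it contains are exactly the three unions of two branches. If $S$ is a circuit of a binary matroid $N$ and $D$ is a circuit of $N/S$, then either $D$ is a circuit of $N$, or $S\cup D$ is a theta with $D$ as a branch.

\begin{lem}\label{theta}
Let $N$ be a connected regular matroid whose elements have positive lengths, let $\ell(X)$ be the total length of a set $X$, and let $S$ be a circuit.
\begin{itemize}
\item[(a)] Each element outside $S$ lies in a theta containing $S$.
\item[(b)] Suppose that every theta containing $S$ divides it into two branches of equal length, and that $S$ meets more than two series classes. Then there are circuits $C_1,C_2$ such that $S\cup C_1$, $S\cup C_2$ and $C_1\cup C_2$ are thetas, and the branch $C_1\cap C_2$ of the last one is a subset of $S$ of length less than $\ell(S)/2$.
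\end{itemize}
\end{lem}

\begin{proof}
(a) Take a circuit $C$ that contains the given element and meets $S$. The set $C\setminus S$ is a cycle of $N/S$, so it contains a circuit $D$ of $N/S$ through that element. As a proper subset of $C$, the set $D$ is independent in $N$. Hence $S\cup D$ is a theta.

(b) Let $Z(X)$ be the space of cycles contained in $X$, and put $\rho(Y)=Y\cap S$. Elements of $S$ from three different series classes give three distinct functionals on the cycle space, each with value $1$ on $S$. Such functionals are linearly independent over $\mathbb F_2$. So we can choose $X\supseteq S$ minimal with $\dim\rho(Z(X))\ge3$.

The map $\rho$ is injective on $Z(X)$. Indeed, deleting an element of a nonzero cycle disjoint from $S$ would not change its image. Deleting an element lowers $\dim Z(X)$ by at most one, so $\dim Z(X)=3$.

Thus $(N|X)/S$ has nullity two. Take two of its circuits $D_1\ne D_2$, and lift them to $C_1,C_2\in Z(X)$. Then $S,C_1,C_2$ is a basis of $Z(X)$. By injectivity, $S\cup C_1$ and $S\cup C_2$ are thetas that divide $S$ in different ways. Both divisions are into halves of equal length, so together they cut $S$ into four nonempty parts.

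If $D_1\cap D_2\ne\emptyset$, these four parts and the sets $D_1\setminus D_2$, $D_2\setminus D_1$, $D_1\cap D_2$ provide all seven nonzero functionals on $Z(X)$. Then the dual of $N|X$ contains the Fano matroid, which is impossible. So $C_1\cap C_2$ is one of the four parts. Finally, $C_1\cup C_2$ omits part of $S$. Hence it has nullity two, and it is a theta.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
Each toric basis of $A$ is the union of the corresponding bases of its components. So we may assume that the matroid $N$ of $A$ is connected, with at least two elements. Note that $I_A$ contains no linear binomials, because the $\mathbf a_i$ are distinct.

$(\Longrightarrow)$ Since $\mC_A\subseteq\mU_A=\mM_A$, every circuit is minimal and has degree $2$ or $3$. It also has an entry $\pm1$, since otherwise it would be a difference of two squares or of two cubes.

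By Theorem \ref{elim}, Lemma \ref{cubictwo} applies to every subset of $A$ of nullity two. A $U_{2,4}$-minor would give such a subset with at least four circuits. So $N$ is binary, hence regular. Therefore there are a totally unimodular matrix $B$ and real \emph{weights} $d_i>0$ with
\begin{equation}\label{scaling}
L_A=\{u\in\Z^m\mid (u_i/d_i)_i\in\ker B\}.
\end{equation}
For each circuit $c$, the ratio $|c_i|/d_i$ takes a single value $\lambda(c)$ on $\supp c$. As $c$ has an entry $\pm1$, we have $1/\lambda(c)=\min\{d_i\mid i\in\supp c\}$. Normalize the weights so that the smallest is $1$. Any two elements lie in a common circuit, so all $d_i\in\{1,2,3\}$. We distinguish two cases.

\smallskip
\emph{Case A: every circuit contains an element of weight $1$.}

The elements of weight greater than $1$ are independent, so they lie in a basis of $N$. For $u\in L_A$, the vector $(u_i/d_i)_i$ is integral outside this basis. By total unimodularity it is integral. Thus
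\begin{equation}\label{integral}
L_A=\{(d_ir_i)_i\mid r\in\Z^m\cap\ker B\}.
\end{equation}
Give the element $i$ the length $d_i$. Every circuit of $N$ then has length $4$ or $6$. So the branch lengths of a theta are $(2,2,2)$, $(2,2,4)$, $(3,3,3)$ or $(1,3,3)$.

The last triple does not occur. For such a theta, two of the circuits would be $f=x_ip-q$ and $f'=x_ip'-q'$, with $p,p'$ variables and $q,q'$ quadratic monomials. The third would be $qp'-q'p=pf'-p'f$, which is not minimal.

If $N$ is a single circuit of length $4$, we divide it into two sets of length $2$ and obtain a graph of type (Q). Otherwise, every circuit of length $4$ is the union of two series classes of length $2$, by Lemma \ref{theta} and the absence of branches of length $1$. Call two such classes \emph{twins}.

When each series class is contracted to a single element, twins become parallel elements. So they fall into families of mutual twins. If one family exhausts $N$, we obtain a graph of type (Q). If not, we retain one class from each family and delete the others. This leaves a connected matroid $N_0$ in which all circuits have length $6$. We recover $N$ from $N_0$ by replacing each retained class by a bundle.

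Suppose that $N_0$ is a single circuit. If it has an element of weight $3$, this element and its complement give two strands, and we obtain type (T). If it has none, we group the elements outside the retained classes into sets of length $2$, and we obtain type (H).

Suppose that $N_0$ has nullity at least two. All its thetas have branch lengths $(3,3,3)$. By Lemma \ref{theta}, every circuit of $N_0$ is the union of two series classes of $N_0$ of length $3$. As $N_0$ is connected, the union of any two series classes is then a circuit. Each series class contains at most one retained class, and if it contains one, the remainder is an element of weight $1$. We obtain type (T).

In every case, $N$ is the cycle matroid of a subdivision of a graph $\Gamma$ of the stated type, and the edges of $\Gamma$ correspond to sets of elements of the stated lengths. Up to signs of columns, $B$ has the same kernel as the incidence matrix of this subdivision. So \eqref{integral} says that $L_A=L(\Gamma,\pi)$, where $\pi_e$ has entries $\pm d_i$ on the set corresponding to $e$.

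\smallskip
\emph{Case B: some circuit $s$ contains no element of weight $1$.}

Since $3/2$ is not an integer, all elements of $S=\supp s$ have the same weight $d\in\{2,3\}$, and both terms of $s$ are squarefree. By Lemma \ref{theta}(a), some theta contains $S$ and an element of weight $1$. A circuit of this theta through that element shares a variable with $s$, and has it with exponent $d$. So the theta is as in Lemma \ref{cubictwo}(ii), $s$ is its quadric, and $d=2$. This proves:
\begin{itemize}
\item[($\dagger$)] a circuit without elements of weight $1$ consists of four elements of weight $2$.
\end{itemize}

Now take any theta containing $S$. If it is as in Lemma \ref{cubictwo}(ii), its branches are the pairs $\{x_i,y_i\}$, and the pair outside $S$ has weight $1$. If it is as in (i), its other circuits have $\lambda=1/2$, so ($\dagger$) applies to them. In both situations each branch consists of two elements of equal weight.

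Apply Lemma \ref{theta}(b) with all lengths equal to $1$. If $S$ met more than two series classes, $C_1+C_2$ would be a circuit with six elements, two of them in $S$. Its binomial would have squarefree terms, so all six weights would be $2$. This contradicts ($\dagger$). Hence $S$ is the union of two series classes $P_1,P_2$, each with two elements.

Label a cycle $Y$ of $N/S$ by $0$ if $Y$ is a cycle of $N$, and by $1$ if $Y\cup P_1$ is a cycle of $N$. This label is additive modulo $2$. The circuits of $N/S$ with label $1$ are the branches outside $S$ of the thetas containing $S$. So they are pairs, and they cover $N/S$ by Lemma \ref{theta}(a).

Every parallel pair of $N/S$ has label $1$, since $I_A$ contains no linear binomials. By additivity, no three elements are parallel. So the parallel classes of $N/S$ are pairs $P_3,\dots,P_k$. Suppose that $N/S$ had a circuit with three or more elements. Replacing one element by its partner would give a circuit of the same size with the other label, which is impossible. It follows that the circuits of $N$ are the sets $P_i\cup P_j$.

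Therefore $L_A$ spans the space $\{\sum t_i\pi_i\mid\sum t_i=0\}$, where $\pi_i$ is supported on $P_i$ and has entries $\pm\delta_i$. Here $\delta_i\in\{1,2\}$ is the weight of the elements of $P_i$. By homogeneity, all $\pi_i$ have the same coordinate sum. This sum is zero for a pair of weight $1$, by Lemma \ref{cubictwo}(ii). So we can name the variables of $P_i$ as $x_i,y_i$ in such a way that $L_A$ is defined by
\[
u_{y_i}=-u_{x_i}\ \ (1\le i\le k),\qquad \sum_i (2/\delta_i)\,u_{x_i}=0 .
\]
This is type ($\Lambda$).

\smallskip
$(\Longleftarrow)$ For a Lawrence lifting, $\mM_A=\mU_A=Gr_A$, and this set consists of the vectors $(v,-v)$ with $v$ in the Graver basis of the matrix being lifted \cite[Theorem 7.1]{St}. In type ($\Lambda$), these $v$ express the identities $1=1$, $2=2$ and $1+1=2$. So the degrees are $2$ and $3$, and both occur.

In the other types, every integer circulation is a sum of sign-compatible cycles. Hence $Gr_A=\mC_A=\mU_A$ consists of the vectors given by the cycles of $\Gamma$. These are quadrics or cubics, and cubics occur exactly in types (H) and (T). It remains to prove that they are minimal. This is clear for the quadrics.

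Let $c$ be one of the cubics. Adjacent points of $F(c)$ differ by a quadric, that is, by $\pi_e-\pi_{e'}$ for two edges $e,e'$ of a bundle, oriented alike. By homogeneity there are two kinds of such moves. If $\pi_e$ and $\pi_{e'}$ have entries of both signs, each term of the quadric involves both edges. Otherwise the move replaces the quadratic monomial supported on $e$ by the one supported on $e'$.

The monomial $\x^{c^+}$ involves at most one edge of each bundle, and moves of the second kind preserve this property. So moves of the first kind never apply. Moves of the second kind only exchange one quadratic factor, and they leave the third variable in place. Hence some variable divides all monomials in the component of $c^+$. This component therefore does not contain $c^-$, and $c\in\mM_A$ by (B2).
\end{proof}

\begin{rem}{\rm
Take a labelled graph of type (Q), (H) or (T) in which every cycle gives a vector with coordinate sum zero and some entry $\pm1$. The edges whose labels have no entry $\pm1$ form a forest, so $L(\Gamma,\pi)$ is saturated. Thus every such labelling comes from a homogeneous toric ideal.}
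\end{rem}

\begin{cor}\label{quadrics}
A toric ideal is generalized robust and generated by quadrics if and only if it is a sum of ideals in pairwise disjoint sets of variables, each of one of the forms
\begin{align*}
&\langle x_iy_j-x_jy_i\mid 1\le i<j\le k\rangle,&& k\ge2,\\
&\langle x_1y_1-x_iy_i\mid 2\le i\le k\rangle,&& k\ge3,\\
&\langle z^2-x_iy_i\mid 1\le i\le k\rangle,&& k\ge1.
\end{align*}
\end{cor}

\begin{proof}
In type (Q), all labels have the same coordinate sum. If it is $0$, we get the first form. If it is $\pm2$, each label is a product of two variables or a square. At most one is a square, because the ideal is prime. Conversely, the three forms are toric and of type (Q).
\end{proof}

For the toric ideal of a simple graph, the third form cannot occur. The second requires $k=3$, since four vertices have only three perfect matchings. So the summands are the ideals of $K_{2,k}$ and $K_4$, which are the ideals underlying the graphs of \cite[Theorem 1.1]{GT}.

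\section{Robust toric ideals that are not strongly robust}

\subsection{A lattice of rank three}

For $z\in\Z^3$, define $y(z)=(y_0,y_1,y_2,y_3)$ by
\[
y(z)=(-z_1-z_2-z_3,\ \ -z_1+z_2+z_3,\ \ z_1-z_2+z_3,\ \ z_1+z_2-z_3),
\]
and put $\varphi(z)=(z,-z,y(z))\in\Z^{10}$. Following \eqref{P}, we write
\[
P_0(z)=\{w\in\Z^3\mid\varphi(w)\ge\min(0,\varphi(z))\}.
\]
Permuting the entries of $z$, or changing the signs of two of them, only permutes the entries of $\varphi(z)$. Together with $z\mapsto-z$, these operations generate all signed permutations.

\begin{lem}\label{local}
Let $z\in\Z^3$ and $\eps\in\{0,\pm1\}^3$.
\begin{itemize}
\item[(a)] The vector $z$ is a sum of vectors $\eta\in\{0,\pm1\}^3$ with $\varphi(\eta)\sqsubseteq\varphi(z)$.
\item[(b)] If $\varphi(w)\sqsubseteq\varphi(\eps)$, then $w\in\{0,\eps\}$.
\item[(c)] If $\eps$ has a zero entry, then $P_0(\eps)=\{0,\eps\}$.
\item[(d)] If $\eps_1\eps_2\eps_3=1$, then $P_0(\eps)$ contains the three vectors obtained from $\eps$ by replacing one entry by zero.
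\end{itemize}
\end{lem}

\begin{proof}
We use the values
\[
\begin{gathered}
y(1,0,0)=(-1,-1,1,1),\qquad y(1,1,1)=(-3,1,1,1),\\
y(0,1,1)=(-2,2,0,0),\quad y(1,0,1)=(-2,0,2,0),\quad y(1,1,0)=(-2,0,0,2).
\end{gathered}
\]

(a) By symmetry, assume $z_1\ge z_2\ge z_3\ge0$. If $z_1\ge z_2+z_3$, write
\[
z=z_2(1,1,0)+z_3(1,0,1)+(z_1-z_2-z_3)(1,0,0).
\]
Otherwise $y_1,y_2,y_3$ are nonnegative and have a common parity $\delta\in\{0,1\}$, and
\[
z=\delta(1,1,1)+\tfrac{y_1-\delta}2(0,1,1)+\tfrac{y_2-\delta}2(1,0,1)+\tfrac{y_3-\delta}2(1,1,0).
\]
In each expression, the images of the summands under $\varphi$ are sign-compatible.

In (b) and (c), the first six coordinates force each $w_i$ to be $0$ or $\eps_i$. This settles the case where $\eps$ has at most one nonzero entry. If it has two, we may assume $\eps=(1,1,0)$. Then $y_1(\eps)=y_2(\eps)=0$, while $y_1(1,0,0)=y_2(0,1,0)=-1$. This proves (c), and also (b) for such $\eps$.

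In the remaining cases we may assume $\eps=(1,1,1)$. A unit vector has some $y_i=-1$ with $i\ge1$, and a sum of two distinct unit vectors has some $y_i=2$. This proves (b). For (d), these three sums satisfy $y\ge(-3,0,0,0)$.
\end{proof}

\subsection{Gluing along a tree}

Let $T$ be a tree of maximum degree three, with edge set $E$. Let $V$ be the set of its vertices that are not leaves. At each $v\in V$, number the incident edges by distinct elements of $\{1,2,3\}$. For $z\in\Z^E$, let $z^v\in\Z^3$ list the values of $z$ on these edges, with zero in any unused position. Define
\[
\Phi(z)=\big(z,\,-z,\,(y(z^v))_{v\in V}\big)\in\Z^{2|E|+4|V|}.
\]
The lattice $\Phi(\Z^E)$ is saturated, because its projection to the first $|E|$ coordinates is an isomorphism onto $\Z^E$. Its elements have coordinate sum zero. So it is the lattice $L_A$ of a homogeneous toric ideal $I_T$ of height $|E|$.

The averaging argument in the next proof is modelled on the pure blocks that keep primitive walks of a graph out of its universal Gr\"obner basis \cite{TT}. Gluing along a tree is likewise suggested by the iterated graph construction in that paper.

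\begin{thm}\label{tree}
The Graver basis of $I_T$ consists of the vectors $\Phi(\eps)$, where $\eps\in\{0,\pm1\}^E$ is nonzero and its support is a connected set of edges. Such a vector lies in the universal Gr\"obner basis if and only if its support is a path, and in that case it is indispensable. Hence $I_T$ is robust and $\mM_A=\mU_A\subsetneq Gr_A$.
\end{thm}

\begin{proof}
Let $0\ne z\in\Z^E$. Choose an edge $e_0$ with $z_{e_0}\ne0$, and let $\eps_{e_0}$ be the sign of $z_{e_0}$. We extend $\eps$ by moving away from $e_0$. Suppose that we reach $v\in V$ through an edge $e$. If $\eps_e=0$, put $\eps^v=0$. Otherwise $\eps_e$ is the sign of $z_e$, and by Lemma \ref{local}(a) we can choose $\eps^v\in\{0,\pm1\}^3$ with this value on $e$ and with $\varphi(\eps^v)\sqsubseteq\varphi(z^v)$. Since $T$ is a tree, these choices never conflict. The resulting $\eps$ has connected support, and $\Phi(\eps)\sqsubseteq\Phi(z)$. So every element of $Gr_A$ has the stated form.

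Conversely, let $\eps\ne0$ have connected support, and suppose that $\Phi(w)\sqsubseteq\Phi(\eps)$. By Lemma \ref{local}(b), $w^v\in\{0,\eps^v\}$ for all $v\in V$. Connectedness gives $w\in\{0,\eps\}$, so $\Phi(\eps)\in Gr_A$.

Observe that $\Phi(w)\in P(\Phi(\eps))$ if and only if $w^v\in P_0(\eps^v)$ for all $v\in V$. If the support of $\eps$ is a path, Lemma \ref{local}(c) and connectedness show that this fiber has only two points. Then $\Phi(\eps)$ is indispensable, and in particular it lies in $\mU_A$.

If the support is not a path, it contains three edges at some vertex $v$. Replacing $\eps$ by $-\eps$ if necessary, we may assume that the entries of $\eps^v$ have product $1$. Write $\eps=\eps^{(1)}+\eps^{(2)}+\eps^{(3)}$, according to the three subtrees that hang from $v$. The three points $q_i=\Phi(\eps-\eps^{(i)})$ belong to $P(\Phi(\eps))$. At $v$ this is Lemma \ref{local}(d), and at any other vertex $\eps-\eps^{(i)}$ agrees with $0$ or with $\eps$. None of the $q_i$ is on the line $\R\Phi(\eps)$, but
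\[
\tfrac13(q_1+q_2+q_3)=\tfrac23\,\Phi(\eps).
\]
So $[0,\Phi(\eps)]$ is not an edge of $\conv P(\Phi(\eps))$, and $\Phi(\eps)\notin\mU_A$ by (B3).

Thus the generating set $\mU_A$ consists of indispensable binomials, and it is the unique minimal binomial generating set. It differs from $Gr_A$ because $T$ has a vertex of degree three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $T=K_{1,3}$, so that $\Phi=\varphi$. Name the ten variables
\[
z_{01},z_{02},z_{03},\ z_{23},z_{13},z_{12},\ y_0,y_1,y_2,y_3,
\]
in this order. The vectors $\eps\in\{0,\pm1\}^3$ with one, two and three nonzero entries give the cubics, the quartics and the sextics, respectively. Now apply Theorem \ref{tree}.
\end{proof}

Explicitly, this ideal is the kernel of the map $y_i\mapsto s_i$, $z_{ij}\mapsto s_is_jt_{M}$, where $M$ is the perfect matching of $K_4$ that contains the edge $ij$.

\begin{cor}\label{gap}
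For each $h\ge1$ there is a homogeneous robust toric ideal of height $r=3(2^h-1)$ with the following properties.
\begin{itemize}
\item[(a)] Its universal Gr\"obner basis has at most $r^4$ elements, all of degree at most $6h-2$.
\item[(b)] Its Graver basis has at least $2^{r-1}$ elements of degree $15\cdot2^{h-1}-9$.
\end{itemize}
\end{cor}

\begin{proof}
Let $T$ be the tree in which all vertices of $V$ have degree three and all leaves are at distance $h$ from a central vertex. Then $|E|=r$ and $|V|=3\cdot2^{h-1}-2$. The degree of $\Phi(\eps)$ is $|\supp\eps|$, plus $2$ for each vertex of $V$ on one or two edges of the support, plus $3$ for each vertex on three such edges.

There are at most $r^2$ paths. Each has at most $2h$ edges and at most $2h-1$ vertices in $V$, and carries at most $2^{2h-1}\le r^2$ binomials. This gives (a). The vectors $\eps\in\{\pm1\}^E$ give $2^{r-1}$ binomials of degree $r+3|V|$, which proves (b).
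\end{proof}

\section{Conclusions and open questions}

A generalized robust toric ideal satisfies $\mM_A=Gr_A$ if its height is at most two, or if it is homogeneous and generated in degree at most three. In particular, robust ideals in these ranges are strongly robust. The single ideal of Theorem \ref{counter} shows that neither bound can be raised. By Corollary \ref{gap}, the Graver basis of a robust ideal is not even polynomially bounded by its minimal generating set, either in size or in degree.

Homogeneity is used in Lemma \ref{cubictwo} and in the proof of Theorem \ref{main}, and we have not been able to remove it.

\begin{quest}{\rm
Does $\mM_A=Gr_A$ hold for every generalized robust toric ideal generated by binomials whose terms have degree at most three?}
\end{quest}

The quotient by the ideal of Theorem \ref{counter} has dimension seven, whereas in dimension one the equality $\mM_A=Gr_A$ holds for all generalized robust toric ideals \cite[Section 5]{GT}.

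\begin{quest}{\rm
What is the smallest dimension in which a generalized robust toric ideal can have $\mM_A\neq Gr_A$? Can this happen for a simplicial affine semigroup?}
\end{quest}

\begin{thebibliography}{99}

\bibitem{B+} A. Boocher, B. C. Brown, T. Duff, L. Lyman, T. Murayama, A. Nesky and K. Schaefer, \emph{Robust graph ideals}, Ann. Comb. 19 (2015); arXiv:1309.7630.

\bibitem{BR} A. Boocher and E. Robeva, \emph{Robust toric ideals}, J. Symbolic Comput. 68 (2015); arXiv:1304.0603.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, \emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{GT} I. Garc\'ia-Marco and Ch. Tatakis, \emph{On robustness and related properties on toric ideals}, arXiv:2204.13136.

\bibitem{KTV} D. Kosta, A. Thoma and M. Vladoiu, \emph{On the strongly robustness property of toric ideals}, arXiv:2206.03121.

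\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem{Su} S. Sullivant, \emph{Strongly robust toric ideals in codimension 2}, J. Algebr. Stat. 10 (2019), 128--136.

\bibitem{Ta} Ch. Tatakis, \emph{Generalized robust toric ideals}, J. Pure Appl. Algebra 220 (2016); arXiv:1503.00367.

\bibitem{TT} Ch. Tatakis and A. Thoma, \emph{On the universal Gr\"obner bases of toric ideals of graphs}, J. Combin. Theory Ser. A 118 (2011); arXiv:1005.4278.

\end{thebibliography}

\end{document}
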